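\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Hom}{\mathrm{Hom}}
\DeclareMathOperator{\coker}{coker}
\begin{document}
\title[]
{Construction of a free action on a $3$-manifold whose first homology group
has prescribed module structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $G$ be a finite group and put $\Lambda:=\Z[G]$.
By a {\it $G$-manifold} we mean a closed connected oriented $3$-manifold
with a free orientation preserving action of $G$.
Homology groups have integer coefficients unless otherwise indicated.
Our problem is to determine which finitely generated $\Lambda$-modules
are isomorphic to $H_1(M)$ for a $G$-manifold $M$.

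Cooper--Long \cite{CL} constructed, for every $G$, a hyperbolic $G$-manifold
with finite $H_1(M)$. Bartel--Page \cite{BP} showed more generally that every
finitely generated $\Q[G]$-module is isomorphic to some $H_1(M,\Q)$.
This leaves open the integral problem, where there are obstructions.
For example, Adem--Hambleton \cite{AH} showed that a finite $H_1(M)$ is,
in the stable module category, the cokernel of a map
$\Omega^{-2}\Z\to\Omega^{2}\Z$ between syzygies of the trivial module.
The existence theorems of Sawin--Wood \cite{SW} for finite quotients of
$3$-manifold groups give control of $H_1(M)$ at finitely many primes at a time.

We will solve the integral problem for all groups of odd order.
A {\it lattice} is a $\Lambda$-module $P$ which is free of finite rank over $\Z$,
and we put $P^*:=\Hom_\Z(P,\Z)$.
We call $P$ a {\it relation lattice} if it is given with an exact sequence
\begin{equation}\label{rel}
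0\longrightarrow P\longrightarrow\Lambda^{d}\longrightarrow\Lambda
\overset{\mathrm{aug}}{\longrightarrow}\Z\longrightarrow 0 .
\end{equation}
The relation module of any finite presentation of $G$ is an example.
A homomorphism $b:P^*\to P$ is {\it symmetric} if $x'(bx)=x(bx')$ for all
$x,x'\in P^*$.

\begin{thm}
Let $G$ be a finite group of odd order and $A$ a finitely generated
$\Lambda$-module. The following are equivalent:
\begin{itemize}
\item[(a)] $A\simeq H_1(M)$ for a $G$-manifold $M$.
\item[(b)] $A\simeq H_1(M)$ for a hyperbolic $G$-manifold $M$ on which $G$ acts
by isometries.
\item[(c)] $A\simeq\coker b$ for a relation lattice $P$ and a symmetric
$\Lambda$-homomorphism $b:P^*\to P$.
\end{itemize}
In (c) one may take $P=R\oplus\Lambda^{m}$ for some $m\ge 0$, where $R$ is any
relation lattice fixed in advance.
\end{thm}

For groups of even order, (c) does not always imply (a) (see Remark 1), and
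we do not obtain a full classification. We will nevertheless determine the
torsion free quotients of $H_1(M)$ for every finite group.

\begin{thm}
Let $G$ be any finite group and $A$ a finitely generated $\Lambda$-module.
There exist a hyperbolic $G$-manifold $M$, on which $G$ acts by isometries,
and a surjective $\Lambda$-homomorphism $H_1(M)\to A$ with finite kernel.
In particular, every lattice is isomorphic to $H_1(M)/\mathrm{torsion}$ for
some such $M$, and to $H^1(M)$ for some such $M$.
\end{thm}

Tensoring with $\Q$ recovers the theorem of Bartel--Page.

The remaining sections are arranged as follows.

In Section 2 we attach a symmetric homomorphism $b$ to a Heegaard splitting
of $M/G$ equipped with what we call a polarization. We identify the class of
$b$ modulo norms with the fundamental class of $M/G$ in $H_3(G)$, and show that
surgery realizes every symmetric homomorphism in that class.

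In Section 3 we recall Bak's vanishing theorem for odd dimensional surgery
obstruction groups, and deduce that polarizations exist when $|G|$ is odd.

In Section 4 we prove the two theorems.

In Section 5 we give explicit modules which occur, and a module which does not
occur although it does so at any finite set of primes.

\section{Description of first homology groups by symmetric homomorphisms}
Put $N_G:=\sum_{g\in G}g$. We let $G$ act diagonally on tensors and on bilinear
forms, and call an element of the image of $N_G$ a {\it norm}.
We identify $\Hom_\Lambda(P^*,P)$ with $(P\otimes_\Z P)^G$, so that symmetric
homomorphisms correspond to symmetric tensors.

A $\Lambda$-homomorphism of lattices is a norm if and only if it factors through
a free $\Lambda$-module. In the stable category, which consists of lattices and
homomorphisms modulo norms, $\hat H^i(G,X)$ is the group of morphisms
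$\Omega^i\Z\to X$. The class $e_P\in H^2(G,P)$ of \eqref{rel} is a stable
isomorphism $\Omega^2\Z\to P$, and its dual $e_P^*:P^*\to\Omega^{-2}\Z$ is a
stable isomorphism as well. For a $\Lambda$-homomorphism $b:P^*\to P$ we define
\[
t(b):=e_P^{-1}\circ b\circ(e_P^*)^{-1}\in\hat H^{-4}(G,\Z)=H_3(G).
\]
Then $t$ is additive, and $t(b)=0$ if and only if $b$ is a norm.

We identify $\Lambda^n$ with its dual by means of the standard $\Z$-basis.
Replacing $(P,b)$ by $(P\oplus\Lambda^n,b\oplus1)$ changes neither $\coker b$
nor $t(b)$. By Schanuel's lemma, for any two relation lattices $P$ and $P'$
there is an isomorphism
\begin{equation}\label{sch}
P\oplus\Lambda^{n}\simeq P'\oplus\Lambda^{n'}
\end{equation}
which carries $e_P$ to $e_{P'}$. Indeed, if $\Lambda^d$ and $\Lambda^{d'}$ are the
free modules in \eqref{rel}, then $P\oplus\Lambda^{d'}$ and $P'\oplus\Lambda^{d}$
are both isomorphic to the kernel of the sum map
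$\Lambda^{d}\oplus\Lambda^{d'}\to\Lambda$.

Let $M$ be a $G$-manifold and $N:=M/G$. We write $[N]\in H_3(G)$ for the image of
the fundamental class of $N$ under the classifying map of $M\to N$, and
$\widetilde X$ for the inverse image in $M$ of a subcomplex $X$ of $N$.
If $\widetilde X$ is connected, the exact sequence
\begin{equation}\label{split}
0\longrightarrow H_1(\widetilde X)\longrightarrow
C_1(\widetilde X)/\partial C_2(\widetilde X)\longrightarrow
C_0(\widetilde X)\longrightarrow\Z\longrightarrow 0
\end{equation}
defines a class $e_X\in H^2(G,H_1(\widetilde X))$, which is natural in $X$.
When $X$ has one vertex, the second term is the splitting module of the
corresponding extension of $G$ by $H_1(\widetilde X)$.
Ozaki \cite{Oz} and Kataoka--Ozaki \cite{KO} use splitting modules to determine
unit groups of number fields up to free summands.

Let $N=H\cup_\Sigma H'$ be a Heegaard splitting. Then $\widetilde\Sigma$ is
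connected, and $\widetilde H$ and $\widetilde H'$ are handlebodies. Put
\[
E:=H_1(\widetilde\Sigma),\quad
L:=\ker\bigl(E\to H_1(\widetilde H)\bigr),\quad
L':=\ker\bigl(E\to H_1(\widetilde H')\bigr).
\]
The intersection form $\omega$ on $E$ is $G$-invariant, unimodular and
alternating. By a {\it Lagrangian} for such a form we always mean a
$\Lambda$-submodule which is equal to its orthogonal complement.
The submodules $L$ and $L'$ are Lagrangians, and
\[
E/L=H_1(\widetilde H),\qquad E/L'=H_1(\widetilde H'),\qquad E/(L+L')=H_1(M).
\]

A {\it polarization} of the splitting is a Lagrangian $C$ such that
\[
E=C\oplus L=C\oplus L'
\]
and $e_\Sigma$ is the image of a class $e_C\in H^2(G,C)$.
In this case the isomorphisms $C\simeq H_1(\widetilde H)$ and
$C\simeq H_1(\widetilde H')$ carry $e_C$ to $e_H$ and to $e_{H'}$.
As $H$ retracts onto a wedge of circles, \eqref{split} shows that $C$ is a
relation lattice with class $e_C$.

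We identify $L$ with $C^*$ by $x\mapsto\omega(\,\cdot\,,x)$, so that
$E=C\oplus C^*$ and
\[
\omega\bigl((c,x),(c',x')\bigr)=x'(c)-x(c').
\]
Since $L'$ is a complement of $C$, there is a unique $\Lambda$-homomorphism
$b_C:C^*\to C$ with $L'=\{(b_Cx,x)\mid x\in C^*\}$.

\begin{prop}\label{pol}
For any polarization $C$, the homomorphism $b_C$ is symmetric,
$H_1(M)\simeq\coker b_C$, and $t(b_C)=\pm[N]$.
\end{prop}

{\bf Proof.}\ \ \
The vanishing of $\omega$ on $L'$ says that $b_C$ is symmetric, and we have
$E/(L+L')=C/b_CC^*$.

Let $D_\bullet$ be the chain complex of $M$ for a handle decomposition of $N$ in
which $H$ consists of one $0$-handle and the $1$-handles, and $H'$ consists of
the $2$-handles and one $3$-handle. The boundary map identifies
$H_2(\widetilde H',\widetilde\Sigma)$ with $L'$, so we have exact sequences
\[
0\to C\to D_1\to D_0\to\Z\to0,\qquad
0\to\Z\to D_3\to D_2\to L'\to0 .
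\]
The class of the first is $e_C$. Turning the handles of $H'$ upside down, we see
that the second is, up to sign, the dual of \eqref{split} for $H'$, where $L'$ is
paired with $H_1(\widetilde H')$ by $\omega$. Hence its class is $\pm e_C^*$ under
the identification $L'\simeq C^*$, $(b_Cx,x)\mapsto x$. With this identification,
the differential $D_2\to D_1$ is the composite
\[
D_2\longrightarrow C^*\overset{b_C}{\longrightarrow}C\longrightarrow D_1 .
\]

Extend $D_1\to D_0$ to a free resolution $F_\bullet$ of $\Z$, and extend the
identity in degrees at most one to a chain map $f:D_\bullet\to F_\bullet$.
This gives a commutative diagram with exact rows
\[
\begin{CD}
0@>>>\Z@>>>D_3@>>>D_2@>>>C^*@>>>0\\
@.@VVV@VV{f_3}V@VV{f_2}V@VV{b_C}V\\
0@>>>\Omega^4\Z@>>>F_3@>>>F_2@>>>C@>>>0 .
\end{CD}
\]
Let $z\in D_3$ be a lift of the $3$-handle. By the diagram, $\pm t(b_C)$ is the class
of $N_Gf_3(z)$ in $\hat H^0(G,\Omega^4\Z)$. The dimension shifting isomorphism
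$H_3(G)\to\hat H^0(G,\Omega^4\Z)$ sends, up to sign, the class of a cycle
$1\otimes y\in\Z\otimes_\Lambda F_3$ to that of $N_Gy$. Since $1\otimes f_3(z)$
represents $[N]$, we get $t(b_C)=\pm[N]$.
\hfill$\Box$

\medskip

A {\it stabilization} of the splitting is its connected sum with the genus one
splitting of $S^3$. It adds to $E$ an orthogonal summand
$\Lambda\mu\oplus\Lambda\mu'$, with $\mu\in L$, $\mu'\in L'$ and
$\omega(g\mu',h\mu)=\delta_{g,h}$. If $C$ is a polarization of the old splitting,
then $C\oplus\Lambda(\mu'-\mu)$ is a polarization of the new one, with homomorphism
$b_C\oplus1$.

For the remainder of this section we fix a polarization $C$ and study the effect
of surgery inside $H$. We identify $H_1(\widetilde H)$ with $C$.
Let $x$ and $y$ be disjoint $1$-cycles in the interior of $\widetilde H$.
Choose a $2$-chain $S_x$ in $\widetilde H$ with $\partial S_x=x-x_0$, where $x_0$ is
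a cycle on $\widetilde\Sigma$ whose class lies in $C$. We define
$\mathrm{lk}(x,y)$ to be the intersection number $S_x\cdot y$.

\begin{lem}\label{lk}
The number $\mathrm{lk}(x,y)$ is well defined, $G$-invariant and symmetric.
\end{lem}

{\bf Proof.}\ \ \
Two choices of $S_x$ differ by a class in $H_2(\widetilde H,\widetilde\Sigma)$ whose
boundary lies in $C\cap L=0$. This class is zero because $H_2(\widetilde H)=0$.
Invariance holds because $G$ preserves $C$ and the orientation.
Counting the boundary points of the $1$-chain $S_x\cap S_y$, we find
\[
\mathrm{lk}(x,y)-\mathrm{lk}(y,x)=\pm\omega(x_0,y_0)=0 .
\]
\hfill$\Box$

\medskip

The next lemma uses the clasping construction by which Levine \cite{Le} realized
Alexander polynomials.

\begin{lem}\label{link}
Assume that $|G|$ is odd. Let $v_1,\dots,v_m\in C$ and
$\eta_1,\dots,\eta_m\in\{\pm1\}$. There is a framed oriented link
$K_1\cup\dots\cup K_m$ in the interior of $H$ with the following properties:
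\begin{itemize}
\item[(1)] $K_j$ lifts to a closed curve $k_j$ in $\widetilde H$ of class $v_j$.
\item[(2)] $\mathrm{lk}(gk_i,hk_j)=0$ whenever $(g,i)\ne(h,j)$.
\item[(3)] The framing longitude of $gk_j$ has linking number $\eta_j$ with $gk_j$.
\end{itemize}
\end{lem}

{\bf Proof.}\ \ \
Since $C$ is the abelianization of $\ker(\pi_1(H)\to G)$, there is a link with (1).
Let $i,j$ and $g\in G$ be given, with $g\ne1$ if $i=j$. The complement in
$\widetilde H$ of the inverse image of the link is connected. So there is an arc in
$H$ from $K_i$ to $K_j$, otherwise disjoint from the link, whose lift from $k_i$ ends
on $gk_j$. Push a small piece of $K_i$ along this arc and clasp it around $K_j$,
with either sign.

This preserves (1). In $\widetilde H$ it introduces one clasp between $hk_i$ and
$hgk_j$ for each $h\in G$. The unordered pairs $\{hk_i,hgk_j\}$ are distinct for
distinct $h$, because $G$ has no element of order two. Thus the linking numbers
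in this $G$-orbit of pairs change by the chosen sign $\pm1$, and those of all other
pairs of distinct components do not change. Repeating the operation we achieve
(2). We then obtain (3) by choosing the framings.
\hfill$\Box$

\begin{prop}\label{surg}
Assume that $|G|$ is odd. Let $C$ be a polarization and $b:C^*\to C$ a symmetric
$\Lambda$-homomorphism with $t(b)=t(b_C)$. Then there is a $G$-manifold $M_1$ with
$H_1(M_1)\simeq\coker b$.
\end{prop}

{\bf Proof.}\ \ \
The symmetric tensor $\beta:=b-b_C$ is a norm, say $\beta=N_Gc$. Writing $c^T$ for
the transpose, we have $2\beta=N_G(c+c^T)$ and $|G|\beta=N_G\beta$. As $|G|$ is
odd, $\beta$ is the norm of a symmetric tensor. The symmetric tensors are generated
over $\Z$ by those of the form $v\otimes v$. Hence there are $v_j\in C$ and
$\varepsilon_j\in\{\pm1\}$ such that
\begin{equation}\label{diff}
bx=b_Cx+\sum_{j=1}^m\varepsilon_j\sum_{g\in G}x(gv_j)\,gv_j\qquad(x\in C^*).
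\end{equation}

Take a link as in Lemma \ref{link}, with signs $\eta_j$ to be specified, and let $X$
be its exterior in $H$. Since $H_2(\widetilde H)=0$, the kernel of the surjection
$H_1(\widetilde X)\to C$ is the free abelian group on the meridians $\mu_{g,j}$ of
the curves $gk_j$. Therefore
\[
H_1(\widetilde X)\longrightarrow C\oplus\Lambda^m,\qquad
y\longmapsto\Bigl([y],\ \sum_{g,j}\mathrm{lk}(y,gk_j)\,\mu_{g,j}\Bigr)
\]
is an isomorphism of $\Lambda$-modules.

The longitude of $gk_j$ is sent to $(gv_j,\eta_j\mu_{g,j})$, and a class
$c\in C\subseteq E$ is sent to $(c,0)$. A class $x\in L=C^*$ bounds a $2$-chain in
$\widetilde H$ whose intersection number with $gk_j$ is $\sigma x(gv_j)$, where the
sign $\sigma$ depends only on orientation conventions. So $(b_Cx,x)\in L'$ is sent to
\[
\Bigl(b_Cx,\ \sigma\sum_{g,j}x(gv_j)\,\mu_{g,j}\Bigr).
\]

Perform surgery on $N$ along the framed link. The covering is trivial over each
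boundary torus of the link exterior, so it extends over the new solid tori and
gives a $G$-manifold $M_1$. By the Mayer--Vietoris sequence, $H_1(M_1)$ is the
quotient of $H_1(\widetilde X)$ by the longitudes and the image of $L'$.
The longitudes give $\mu_{g,j}=-\eta_j\,gv_j$. After eliminating the meridians
we are left with the quotient of $C$ by the elements
\[
b_Cx-\sigma\sum_{j}\eta_j\sum_g x(gv_j)\,gv_j\qquad(x\in C^*).
\]
For $\eta_j:=-\sigma\varepsilon_j$ this quotient is $\coker b$, by \eqref{diff}.
\hfill$\Box$

\section{Bak's theorem}
In this section we consider triples $(E;L,L')$ consisting of a lattice $E$ with a
$G$-invariant unimodular alternating form $\omega$, and two Lagrangians.

Let $P$ be a lattice, $J$ a $G$-invariant alternating form on $P$, and
$V:P^*\to P$ a $\Lambda$-homomorphism such that
\begin{equation}\label{iso}
J(Vx,Vx')+x'(Vx)-x(Vx')=0\qquad(x,x'\in P^*).
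\end{equation}
We denote by $T(P,J,V)$ the triple with $E=P\oplus P^*$,
\[
\omega\bigl((p,x),(p',x')\bigr)=J(p,p')+x'(p)-x(p'),
\]
$L=P^*$ and $L'=\{(Vx,x)\mid x\in P^*\}$. Any triple in which $L$ and $L'$ have
a common $\Lambda$-module complement $P$ is of this form, with $J=\omega|_P$.

The $\Lambda$-module complements of $L$ are the graphs $\{(p,Wp)\}$ of the
$\Lambda$-homomorphisms $W:P\to P^*$. Such a graph is a Lagrangian if and only if
\begin{equation}\label{skew}
(Wp)(p')-(Wp')(p)=J(p,p')\qquad(p,p'\in P),
\end{equation}
and it is a complement of $L'$ if and only if $1-WV$ is bijective on $P^*$.

Put $T_n:=T(\Lambda^n,0,1)$. Up to isomorphism this is the only triple in which $L$
and $L'$ are complementary and free of rank $n$. Stabilizing a Heegaard splitting
$n$ times adds $T_n$ to its triple.

We need the following form of Bak's theorem.

\begin{prop}[Bak \cite{Ba}]\label{bak}
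Assume that $|G|$ is odd. Let $(E;L,L')$ be a triple in which $L$ and $L'$ are free
$\Lambda$-modules. Suppose that there is a $G$-invariant bilinear form
$\psi:E\times E\to\Z$ such that $\omega=\psi-\psi^T$ and $\psi(z,z)$ is even for all
$z\in L\cup L'$. Then, for some $n\ge0$, the two Lagrangians of
$(E;L,L')\oplus T_n$ have a common complement which is a Lagrangian.
\end{prop}

The theorem proved in \cite{Ba} is that the Wall group $L^h_3(\Z[G])$ is zero. We
explain how it gives the statement above.
The module $E$ is free, because $E/L\simeq L^*$. The sesquilinear form
$\Psi(z,z'):=\sum_g\psi(z,gz')g$ makes it a nonsingular $(-1)$-quadratic module over
$\Lambda$, with the involution $\bar g=g^{-1}$. For $z\in L\cup L'$, the element
$\Psi(z,z)$ is fixed by the involution and its coefficient at $1$ is even. It is
therefore of the form $a+\bar a$, since $G$ has no element of order two. Thus
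$(E;L,L')$ is a $(-1)$-quadratic formation.

A formation represents zero in $L^h_3(\Lambda)$ if and only if, after addition of a
trivial formation, it is isomorphic to the sum of a boundary formation and a
trivial one \cite[Section 9]{Ra}. The underlying triple of a trivial formation is
some $T_n$, and that of a boundary formation has the form $T(F,0,V)$. In each of
these triples the two Lagrangians have a common Lagrangian complement.

In the triple of a Heegaard splitting, $L$ and $L'$ are not free unless $G$ is
trivial. The following proof reduces the question to a triple in which they are.

\begin{prop}\label{exist}
Assume that $|G|$ is odd, and let $M$ be a $G$-manifold. Then $N=M/G$ has a
Heegaard splitting which admits a polarization.
\end{prop}

{\bf Proof.}\ \ \
By Alexander's theorem \cite{Al}, $N$ has an open book decomposition. The union of two
pages is a Heegaard surface $\Sigma$. If $S\subseteq\Sigma$ is one of these pages,
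then the inclusions of $S$ into $H$ and into $H'$ are homotopy equivalences. Hence
$P:=H_1(\widetilde S)$ embeds in $E$ as a common complement of $L$ and $L'$, and
$e_\Sigma$ is the image of $e_S\in H^2(G,P)$. Thus
\[
(E;L,L')=T(P,J,V)
\]
for some $V$, where $J$ is the intersection form of $\widetilde S$.

We first pull $J$ back from a free module. Its adjoint
$H_1(\widetilde S)\to H_1(\widetilde S,\partial\widetilde S)\simeq P^*$ factors through
$H_1(\widetilde S,Q)$, where $Q$ is the inverse image of a point of $\partial S$.
This module is free, since $S$ retracts onto a wedge of circles based at that point.
So $J=N_Gj$ for a bilinear form $j$ on $P$. Since $J$ is alternating, we also have
$J=j_1-j_1^T$ for a bilinear form $j_1$. Then
\[
2J=N_G(j-j^T),\qquad |G|J=N_G(j_1-j_1^T).
\]
It follows that $J=N_G(r-r^T)$ for a bilinear form $r$ on $P$.

Let $F:=\Lambda\otimes_\Z P$, with $G$ acting on the first factor only. Define a
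$\Lambda$-homomorphism $i:P\to F$ and a $G$-invariant form $s$ on $F$ by
\[
i(p):=\sum_{g\in G}g\otimes g^{-1}p,\qquad
s(g\otimes p,h\otimes p'):=\delta_{g,h}\,r(p,p').
\]
Put $J_0:=s-s^T$ and $V_0:=iVi^*$. Then $J(p,p')=J_0(ip,ip')$. Substituting
$x=i^*y$ and $x'=i^*y'$ in \eqref{iso} gives the same identity for $(F,J_0,V_0)$.
So the triple $T(F,J_0,V_0)$ is defined, and both of its Lagrangians are free.

Next we construct the form required in Proposition \ref{bak}. Put
\[
\psi_0\bigl((u,y),(u',y')\bigr):=s(u,u')+y'(u)
\qquad(u,u'\in F,\ y,y'\in F^*).
\]
Then $\psi_0-\psi_0^T$ is the alternating form of $T(F,J_0,V_0)$, so $\psi_0$ is
symmetric on the graph of $V_0$. Therefore
\[
q(y):=s(V_0y,V_0y)+y(V_0y)\pmod 2
\]
is an additive $G$-invariant function on $F^*$. It vanishes whenever $V_0y\in2F$.
Hence $q=\alpha\circ V_0$ for a homomorphism $\alpha:F\to\Z/2$. Replacing $\alpha$
by $N_G\alpha$, we may assume that $\alpha$ is $G$-invariant.

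Take a $\Z$-basis of $F$ permuted by $G$, and let $\Delta$ be the diagonal form whose
entries are the values of $\alpha$ on this basis, taken in $\{0,1\}$. It is symmetric
and $G$-invariant, and $\Delta(u,u)\equiv\alpha(u)\pmod2$. The form
\[
\psi\bigl((u,y),(u',y')\bigr):=\psi_0\bigl((u,y),(u',y')\bigr)+\Delta(u,u')
\]
now satisfies the hypothesis of Proposition \ref{bak}.

Let $n$ be the integer given by that proposition. Stabilize the splitting $n$ times,
away from $S$. We keep the same letters for
\[
P\oplus\Lambda^n,\ \ F\oplus\Lambda^n,\ \ i\oplus1,\ \ J\oplus0,\ \ J_0\oplus0,\ \
V\oplus1,\ \ V_0\oplus1 .
\]
The new splitting has triple $T(P,J,V)$, its class $e_\Sigma$ still comes from
$H^2(G,P)$, and we still have $V_0=iVi^*$. By the choice of $n$ there is a
$\Lambda$-homomorphism $W_0:F\to F^*$ which satisfies \eqref{skew} for $J_0$ and for
which $1-W_0V_0$ is bijective.

Put $W:=i^*W_0i$. It satisfies \eqref{skew} for $J$. For homomorphisms $f_1,f_2$ in
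opposite directions, $1-f_1f_2$ is bijective if and only if $1-f_2f_1$ is. Taking
$f_1=i^*$ and $f_2=W_0iV$, we see that $1-WV$ is bijective. Hence the graph $C$ of $W$
is a Lagrangian complement of both $L$ and $L'$.

Finally, $W$ factors through the free module $F$. So the two maps $p\mapsto(p,0)$ and
$p\mapsto(p,Wp)$ induce the same map $H^2(G,P)\to H^2(G,E)$. Thus $e_\Sigma$ comes from
$H^2(G,C)$, and $C$ is a polarization.
\hfill$\Box$

\section{Proofs of Theorems 1 and 2}
To pass to hyperbolic manifolds we use the following result of
Auckly--Kim--Melvin--Ruberman, which builds on work of Myers, Kawauchi and Ruberman.

\begin{prop}[\cite{AKMR}]\label{hyp}
Every closed connected oriented $3$-manifold $N$ is invertibly
$\Z[\pi_1(N)]$-homology cobordant to a closed hyperbolic $3$-manifold $N'$.
In particular, there is a map $N'\to N$ which induces isomorphisms on homology with
coefficients in $\Z[\pi_1(N)]$.
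\end{prop}

Such a map is a chain homotopy equivalence over $\Z[\pi_1(N)]$. Hence, if $N=M/G$, the
pull-back of $M$ to $N'$ is a hyperbolic $G$-manifold $M'$, with $G$ acting by
isometries, such that $H_1(M')\simeq H_1(M)$ as $\Lambda$-modules.

\medskip

{\bf Proof of Theorem 1.}\ \ \
By Proposition \ref{hyp}, (a) and (b) are equivalent. By Propositions \ref{exist} and
\ref{pol}, (a) implies (c). The last assertion of the theorem follows from \eqref{sch}.

Suppose that $(P,b)$ is as in (c). By Thom's theorem \cite{Th}, every class in $H_3(G)$ is
represented by a map from a closed oriented $3$-manifold $N$ to $BG$. Choose such a map
for $t(b)$. By taking connected sums we make $N$ connected. By adding summands
$S^1\times S^2$, mapped to $BG$ through $S^1$, we make $\pi_1(N)\to G$ surjective without
changing the class. The associated covering is a $G$-manifold with $[N]=t(b)$.

By Proposition \ref{exist}, some Heegaard splitting of $N$ has a polarization $C$.
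By Proposition \ref{pol} we have $t(b_C)=\pm t(b)$. Replacing $b$ by $-b$ does not change
its cokernel, so we may assume that $t(b_C)=t(b)$.

Now replace $(P,b)$ by $(P\oplus\Lambda^n,b\oplus1)$ and stabilize the splitting $n'$
times, with $n$ and $n'$ as in \eqref{sch}. This allows us to assume that $P=C$ and
$e_P=e_C$. Proposition \ref{surg} then gives a $G$-manifold whose first homology group is
isomorphic to $\coker b\simeq A$.
\hfill$\Box$

\medskip

{\bf Proof of Theorem 2.}\ \ \
We remove rational homology by Dehn surgery, as in \cite{CL} and \cite{BP}, while keeping
a surjection onto the finitely generated group $\Gamma:=A\rtimes G$.

Consider the pairs $(N,\theta)$, where $N$ is a closed connected oriented $3$-manifold and
$\theta:\pi_1(N)\to\Gamma$ is surjective. A connected sum of copies of $S^1\times S^2$ gives
such a pair. Each pair defines a $G$-manifold $M$ with $\pi_1(M)=\theta^{-1}(A)$, and a
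surjective $\Lambda$-homomorphism $H_1(M)\to A$ whose kernel is the image of $\ker\theta$.
Choose a pair for which the first Betti number $b_1(M)$ is minimal. We claim that this
kernel is finite.

Otherwise there is a knot $K$ in $N$ which represents an element of $\ker\theta$ and has
a lift $k$ of infinite order in $H_1(M)$. Let $Y$ be the exterior of $K$ and put $n:=|G|$.
The composite $\pi_1(Y)\to\Gamma$ is surjective and is trivial on $\pi_1(\partial Y)$. So every
Dehn filling of $Y$ gives another pair, and $\partial\widetilde Y$ consists of $n$ tori.

Use the lifts of a meridian and of a longitude of $K$ to write
$H_1(\partial\widetilde Y,\Q)=\Q^n\oplus\Q^n$. Up to sign, the intersection number of $(u,v)$
and $(u',v')$ is $\langle u,v'\rangle-\langle v,u'\rangle$, where $\langle\ ,\ \rangle$ is the
standard positive definite form. The kernel $U$ of the map to $H_1(\widetilde Y,\Q)$ is
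isotropic of dimension $n$. For coprime integers $a,c$, put
\[
U_{a,c}:=\{u\in\Q^n\mid(au,cu)\in U\}.
\]
The $G$-manifold given by the filling of slope $(a,c)$ has first Betti number
\[
b_1(\widetilde Y)-n+\dim U_{a,c}.
\]

The slope $(1,0)$ gives back $M$. By Poincar\'e duality, some closed oriented surface in $M$
has nonzero intersection number with $k$. Its intersection with $\widetilde Y$ gives a
nontrivial relation among the meridians, so $U_{1,0}\ne0$.

On the other hand, for $u\in U_{a,1}$ and $u'\in U_{a',1}$ the isotropy of $U$ gives
$(a-a')\langle u,u'\rangle=0$. The subspaces $U_{a,1}$ $(a\in\Z)$ are therefore mutually
orthogonal, and all but finitely many of them are zero. A filling with $U_{a,1}=0$
contradicts the minimality of $b_1(M)$. This proves the claim.

By Proposition \ref{hyp} we may replace $M$ by a hyperbolic $G$-manifold. If $A$ is a lattice,
then $H_1(M)/\mathrm{torsion}\simeq A$ and $H^1(M)\simeq A^*$, which gives the last assertion.
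\hfill$\Box$

\section{Examples of explicit $\Z[G]$-module structures of $H_1(M)$}
Our first example shows that there is no restriction on the direct summands of $H_1(M)$.
It also gives rational homology spheres whose first homology group can be read off from a
presentation of $G$.

\begin{prop}
Let $G$ be of odd order and $R$ a relation lattice.

(1)\ \ If $A$ is the cokernel of a $\Lambda$-homomorphism $f:\Lambda^a\to\Lambda^c$, then there
is a hyperbolic $G$-manifold $M$ with
\[
H_1(M)\simeq A\oplus\coker f^*\oplus R .
\]

(2)\ \ If $h:\Lambda^m\to R$ is a surjective $\Lambda$-homomorphism, then $R/hh^*R^*$ is finite
and is isomorphic to $H_1(M)$ for a hyperbolic $G$-manifold $M$.
\end{prop}

{\bf Proof.}\ \ \
For (1), apply Theorem 1 to $P=R\oplus\Lambda^c\oplus\Lambda^a$ and the symmetric homomorphism
$b(x,y,z)=(0,fz,f^*y)$. For (2), apply it to $P=R$ and $b=hh^*$. The cokernel of $hh^*$ is finite,
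because $h^*$ is injective and hence $x(hh^*x)=\langle h^*x,h^*x\rangle>0$ for $x\ne0$.
\hfill$\Box$

\medskip

The second example involves an ideal class group.

\begin{prop}\label{cyc}
Let $G$ be cyclic of odd prime order $\ell$, acting on $\mathcal O:=\Z[\zeta]$ through a primitive
$\ell$-th root of unity $\zeta$. Let $\mathfrak a$ be a nonzero ideal of $\mathcal O$ prime to $\ell$.
Then $\mathcal O/\mathfrak a$ is isomorphic to $H_1(M)$ for a $G$-manifold $M$ if and only if
$\mathfrak a$ is generated by a real element.
\end{prop}

{\bf Proof.}\ \ \
The trivial module $\Z$ is a relation lattice for $G$. Suppose that $\mathcal O/\mathfrak a$ occurs.
By Theorem 1 it is the cokernel of a symmetric $b$ with $P=\Z\oplus\Lambda^m$. Tensoring over $\Lambda$
with $\mathcal O[1/\ell]$, we obtain a hermitian $m\times m$ matrix over $\mathcal O$ whose cokernel over
$\mathcal O[1/\ell]$ is $\mathcal O/\mathfrak a$. Its determinant is a real element of $\mathcal O$ which
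generates $\mathfrak a\mathcal O[1/\ell]$. A real element has even valuation at $1-\zeta$, so dividing by
a power of $(1-\zeta)(1-\zeta^{-1})$ gives a real generator of $\mathfrak a$.

Conversely, let $\alpha$ be a real generator. For $a$ prime to $\ell$, the real unit
$(\zeta^a-\zeta^{-a})/(\zeta-\zeta^{-1})$ is congruent to $a$ modulo $1-\zeta$. So we may assume that
$\alpha\equiv1\pmod{1-\zeta}$. Lift $\alpha$ to $\beta\in\Lambda$ with $\bar\beta=\beta$. After subtracting
a multiple of $N_G$ we have $\mathrm{aug}(\beta)=1$. Then $N_G=\beta N_G$, and so
$\Lambda/\beta\Lambda\simeq\mathcal O/\mathfrak a$. Now apply Theorem 1 to $P=\Z\oplus\Lambda$ and
$b=1\oplus\beta$.
\hfill$\Box$

\medskip

For instance, let $\ell=163$. The field $\Q(\zeta+\zeta^{-1})$ has even class number, so it has a
non-principal ideal $\mathfrak q$ prime to $\ell$. By Proposition \ref{cyc}, the module
$A:=\mathcal O/\mathfrak q\mathcal O$ does not occur. Given any finite set $\Pi$ of primes, choose an ideal
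$\mathfrak r$ of this field, prime to $\ell\mathfrak q$ and to $\Pi$, such that $\mathfrak q\mathfrak r$ is
principal. Then $\mathcal O/\mathfrak q\mathfrak r\mathcal O$ occurs, and it has the same $p$-part as $A$ for
every $p\in\Pi$. Thus the criterion of Theorem 1 cannot be tested at finitely many primes at a time.

\begin{rem}
Theorem 1 fails for $G=S_3=\langle a,c\mid a^2,\ acac^{-2}\rangle$. As observed by Hillman \cite{Hi}, the
augmentation ideal of $\Z[S_3]$ has the hermitian presentation matrix
\[
D=\begin{pmatrix}1+a&0\\0&a+ac-1\end{pmatrix}.
\]
The image $P\subseteq\Lambda^2$ of $D$ is a relation lattice, and the kernel of $D$ is the annihilator of $P$.
So $D$ induces a symmetric isomorphism $P^*\to P$, and $A=0$ satisfies (c). But by Milnor's theorem \cite{Mi},
a group with a non-central involution cannot act freely on a homology sphere.
\end{rem}

\begin{thebibliography}{99}
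\bibitem{AH} A.~Adem and I.~Hambleton, Free finite group actions on rational homology $3$-spheres,
Forum Math. Sigma {\bf 7} (2019), e29.
\bibitem{Al} J.~W.~Alexander, A lemma on systems of knotted curves,
Proc. Nat. Acad. Sci. USA {\bf 9} (1923), 93--95.
\bibitem{AKMR} D.~Auckly, H.~J.~Kim, P.~Melvin and D.~Ruberman, Equivariant hyperbolization of
$3$-manifolds via homology cobordisms, Topology Appl. {\bf 333} (2023).
\bibitem{Ba} A.~Bak, Odd dimension surgery groups of odd torsion groups vanish,
Topology {\bf 14} (1975), 367--374.
\bibitem{BP} A.~Bartel and A.~Page, Group representations in the homology of $3$-manifolds,
Comment. Math. Helv. {\bf 94} (2019), 67--88.
\bibitem{CL} D.~Cooper and D.~D.~Long, Free actions of finite groups on rational homology $3$-spheres,
Topology Appl. {\bf 101} (2000), 143--148.
\bibitem{Hi} J.~A.~Hillman, An indecomposable $PD_3$-complex: II,
Algebr. Geom. Topol. {\bf 4} (2004), 1103--1109.
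\bibitem{KO} T.~Kataoka and M.~Ozaki, Construction of a $p$-extension of number fields whose unit group has
prescribed Galois module structure, arXiv:2603.17395.
\bibitem{Le} J.~Levine, A characterization of knot polynomials, Topology {\bf 4} (1965), 135--141.
\bibitem{Mi} J.~Milnor, Groups which act on $S^n$ without fixed points,
Amer. J. Math. {\bf 79} (1957), 623--630.
\bibitem{Oz} M.~Ozaki, Construction of a cyclic $p$-extension of number fields whose unit group has
prescribed Galois module structure, arXiv preprint (2025).
\bibitem{Ra} A.~Ranicki, An introduction to algebraic surgery, in: Surveys on surgery theory, Vol.~2,
Ann. of Math. Stud. {\bf 149}, Princeton Univ. Press, 2001, 81--163.
\bibitem{SW} W.~Sawin and M.~M.~Wood, Finite quotients of $3$-manifold groups,
Invent. Math. {\bf 237} (2024), 349--440.
\bibitem{Th} R.~Thom, Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables,
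Comment. Math. Helv. {\bf 28} (1954), 17--86.
\end{thebibliography}
\end{document}
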